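\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact transparency and a sixth-power localization law in disordered
stealthy hyperuniform layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Simulations of disordered stealthy hyperuniform stacks of up to $10^4$ slabs
show no Anderson localization below a threshold frequency. We prove that in
the infinite system both exact transparency and a finite localization length
occur, so stealthiness alone does not decide between them. For every
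dielectric contrast, volume fraction and stealthiness $\chi<1/2$, we
construct a disordered, exactly stealthy stack of identical slabs whose
transfer matrices stay bounded at all lengths throughout a band
$0<\omega<\omega_T$. For $\chi\le0.24$ this band contains the whole interval
predicted by the strong-contrast formula. As $\chi\to0$, such stacks can
reproduce arbitrary hard-core local statistics. We also determine the
low-frequency Lyapunov exponent of a general stealthy stack, at any contrast
and without mixing assumptions. On average over frequency it equals an
explicit constant times $D\omega^6$, where $D$ is the variance per slab of
the sum of squared displacements from an underlying lattice, whenever this
limit exists. Stacks with $D>0$ exist for every $\chi<1/2$, and they have no
transparency band starting at zero frequency at any contrast.
\end{abstract}

\section*{Introduction}

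A wave entering a long stack of randomly placed lossless slabs normally
decays exponentially \cite{anderson,furstenberg}. The decay rate is the
Lyapunov exponent $\lambda(\omega)$, and $\xi=1/\lambda$ is the localization
length. To leading order in the disorder, $\lambda$ is proportional to the
structure factor $S$ at twice the wavenumber \cite{ik}. This makes stealthy
hyperuniform media, for which $S(k)=0$ on an interval $0<k<K$ \cite{batten},
natural candidates for escaping localization.

Kim and Torquato predicted a transparency interval for such media from a
truncated strong-contrast expansion \cite{kim}. Klatt, Steinhardt and
Torquato then simulated stacks of up to $10^4$ slabs and could not
distinguish them from a lattice over nearly all of that interval \cite{kst}.
They asked whether the localization length is infinite or only very large.

Later work has been perturbative and has favored the second answer. Vanoni et
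al.\ found $\xi\sim W^{-2n}$ for the Anderson model with stealthy Gaussian
disorder of weak strength $W$ \cite{vanoni}; see also the earlier
fourth-order analysis of Tessieri \cite{tessieri}. Closest to our setting,
Yuan, Vanoni and Torquato expanded $\lambda$ to order $W^4$ for identical
point scatterers \cite{yuan}. They obtained a nonzero result after an
approximate factorization of a four-point function.

Here we treat the infinite system rigorously and to all orders in the
contrast. We construct disordered stacks that are both exactly stealthy and
exactly transparent. We also identify the four-point quantity that sets the
low-frequency localization length of other stealthy stacks, and we show that
it can be nonzero.

We note that transparent random media are known when the profile may be
chosen freely. Examples come from Kotani's theory of reflectionless
potentials \cite{kotani,minami}, from chains of resonant wells
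\cite{rodriguez}, and from supersymmetric and related designs
\cite{yu,king}. In our problem only the positions of identical slabs can be
chosen, and these positions must also satisfy the stealthy constraints.
Stealthy point processes with diffuse scattering were first constructed
rigorously by Bj\"orklund \cite{bjorklund}. Our way of imposing the stealthy
constraints adapts an idea of Kargaev \cite{kargaev,kl}. Our low-frequency
analysis follows the sum-rule strategy of spectral theory \cite{ks}.

\section*{Models}

Slabs of thickness $\phi\in(0,1)$ and dielectric constant $\eps_2$ lie in a
matrix with $0<\eps_1<\eps_2$. Their centers $x_j$ form a stationary ergodic
point process of unit density, and the slabs do not overlap. We write
\[
\eps(x)=\eps_1+\Delta\,\mu(x),\qquad \Delta=\phi(\eps_2-\eps_1),\qquad
\bar\eps=\eps_1+\Delta ,
\]
where $\mu$ equals $1/\phi$ in the slabs and $0$ elsewhere.

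Let $K=2\pi\chi$ with $0<\chi<1/2$. A bounded function or sequence
\emph{has the gap} if its distributional Fourier transform vanishes on
$(-K,K)$. The medium is \emph{stealthy} if $\mu-1$ has the gap almost surely.
This is equivalent to $S(k)=0$ for $0<k<K$, because the form factor of a slab
has no zero there.

A stealthy medium has bounded primitives of every order. Choose a smooth even
$\eta_0$ supported in $(-K,K)$ and equal to $1$ near $0$. Let $J_m$ have
Fourier transform $(1-\eta_0(q))/(iq)^m$. This kernel is bounded, rapidly
decreasing and smooth away from the origin. The functions $h_m=J_m*(\mu-1)$
are therefore bounded and stationary. They have the gap, and they satisfy
$h_1'=\mu-1$ and $h_{m+1}'=h_m$. Put $h=h_1$. Integrating $h'$ between
consecutive centers gives
\begin{equation}\label{eq:disp}
x_j=j+\text{const}+u_j,\qquad u_j:=-h(x_j).
\end{equation}
Thus every stealthy stack is a lattice with bounded displacements (compare
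\cite{bjorklund}). We define
\begin{equation}\label{eq:D}
\Sigma(L)=\Var\sum_{0<x_j<L}u_j^2,\qquad
D=\lim_{L\to\infty}\frac{\Sigma(L)}{L},
\end{equation}
the latter when the limit exists.

To make ``disordered'' precise, we call a medium \emph{Bernoulli} if, up to a
uniform translation in $[0,p)$, it has $x_j=j+u_j$ with $u$ a nondeterministic
function of an i.i.d.\ sequence. The function must commute with shifts by
some integer $p$. Such a medium is ergodic and has positive entropy. Its
structure factor consists of a nonzero absolutely continuous part and Bragg
peaks at multiples of $2\pi/p$.

\section*{Transfer matrix method and Lyapunov exponents}

At normal incidence the field obeys $\psi''+\omega^2\eps(x)\psi=0$. Let
$\Pi(L)$ map $(\psi,\psi')$ at $0$ to its value at $L$. Then
\[
\lambda(\omega)=\lim_{L\to\infty}L^{-1}\av{\log\|\Pi(L)\|},
\]
where brackets denote ensemble averages. We call the medium
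\emph{transparent} at $\omega$ if $\|\Pi(L)\|\le C(\omega)$ for all $L$ and all
realizations. In that case $\lambda(\omega)=0$, no solution decays, and the
transmission coefficient has a positive lower bound independent of $L$. A
lattice behaves in this way inside a pass band. The strong-contrast
prediction \cite{kim,kst} is transparency up to
\[
\omega_c=\pi\chi/\sqrt{\bar\eps}.
\]

We work with the logarithmic derivative $M=\psi'/\psi$, on which a transfer
matrix $T$ acts by $T\cdot M=(T_{21}+T_{22}M)/(T_{11}+T_{12}M)$. Set
$H_m=(\Delta/\bar\eps)h_m$, $H=H_1$ and $s^2=-\bar\eps\omega^2$. In a stealthy
medium
\begin{equation}\label{eq:ric}
M'+M^2=s^2(1+H').
\end{equation}
For any constant $c$, the function
\begin{equation}\label{eq:approx}
\widetilde M=s+s^2H-s^3(2H_2+c)
\end{equation}
solves this equation up to a residual:
\begin{equation}\label{eq:resid}
\widetilde M'+\widetilde M^2-s^2(1+H')=s^4(H^2-4H_2-2c)+O(s^5).
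\end{equation}
The first term without a spectral gap is $H^2$. It governs localization, and
a transparent medium must neutralize it together with all higher terms.

\section*{Results}

We first show that exact transparency is compatible with stealthy disorder.
All statements hold for arbitrary $0<\phi<1$ and $0<\eps_1<\eps_2$, and the
proofs are in the Methods section.

\begin{theorem}\label{thm:transp}
Let $p\ge4$ be even and $0<\chi<\frac12-\frac1p$. There is a Bernoulli
stealthy medium that is transparent at every $\omega\in(0,\omega_T)$, where
\[
\omega_T>\frac{2\sin(\pi/2p)}{\sqrt{\bar\eps}} .
\]
In particular, for $\chi\le0.24$ one can have $\omega_T>\omega_c$.
\end{theorem}

The last statement is the case $p=4$, since $2\sin(\pi/8)>0.24\pi$. It covers
the values $\chi=0.1$ and $0.2$ simulated in \cite{kst}. For $\chi=0.3$, the
choice $p=6$ gives $\omega_T>0.54\,\omega_c$. The condition on $p$ reflects a
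count of degrees of freedom: stealthiness fixes a fraction $2\chi$ of them,
and our transparency condition fixes a further $2/p$.

The displacements in the proof of Theorem~\ref{thm:transp} are small. At
small $\chi$ the local disorder can instead be as strong as we wish.

\begin{theorem}\label{thm:dense}
Let $\mathcal Y$ be any stationary ergodic point process of unit density
whose spacings are bounded below by a constant larger than $\phi$. Then
$\mathcal Y$ is a limit in distribution of ergodic stealthy processes, with
$\chi\to0$, each of which gives a medium that is transparent for all
$0<\omega\le\omega_c(\chi)$.
\end{theorem}

This applies, for example, to random sequential adsorption, which serves in
\cite{kst} as a benchmark for localization.

We next turn to an arbitrary stealthy medium.

\begin{theorem}\label{thm:law}
For every stealthy medium the following hold.
\begin{enumerate}
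\item[(a)] $\int_0^\infty\lambda(\omega)\,\omega^{-6}\,d\omega<\infty$.
\item[(b)] If the limit $D$ in \eqref{eq:D} exists and is finite, then
\begin{equation}\label{eq:law}
\lim_{\Omega\to0}\frac1\Omega\int_0^\Omega
\frac{\lambda(\omega)}{\omega^6}\,d\omega
=\frac{\phi^4(\eps_2-\eps_1)^4}{8\bar\eps}\,D .
\end{equation}
\item[(c)] $\int_0^\infty\lambda(\omega)\,\omega^{-8}\,d\omega<\infty$ if and
only if $\Sigma(L)$ is bounded.
\end{enumerate}
Moreover, for every $\chi<1/2$ there is a Bernoulli stealthy medium with
$0<D<\infty$.
\end{theorem}

The quantities $\Sigma$ and $D$ depend only on the point pattern. By (c), a
pattern with unbounded $\Sigma$ has no band $(0,\omega_T)$ of vanishing
$\lambda$ at any contrast. In other words, transparency requires the
\emph{squared} displacements to be hyperuniform with bounded variance. If
$D>0$, then for fixed $0<a<1$ and all small $\Omega$, the localization length
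is finite on a subset of $(a\Omega,\Omega)$ of positive measure.

\section*{Discussion}

Theorems~\ref{thm:transp} and \ref{thm:law} show that the question raised in
\cite{kst} has no single answer for the class of disordered stealthy media.
For each $\chi<1/2$, volume fraction and contrast, the class contains a medium
with $\xi=\infty$ on a whole band and a medium with $\xi\sim\omega^{-6}$ in
the averaged sense of \eqref{eq:law}.

Equation~\eqref{eq:law} is fourth order in $\Delta$, in agreement with the
order found in \cite{yuan}. The approximate coefficient there is proportional
to $W^4k^{-4}[4c-S(4k)]$, with $c$ the limiting number variance. Transcribed
to the optical problem at fixed contrast, where $W\propto\omega^2$ and
$k\propto\omega$, it would give $\lambda\propto\omega^4$.
Theorem~\ref{thm:law}(a) excludes this power for every stealthy medium.

The law also suggests why simulations detect nothing. For the parameters
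$\phi=0.01$, $\eps_1=1$, $\eps_2=9$ and $\omega=0.453$ of \cite{kst},
extrapolating \eqref{eq:law} gives $\xi\approx2\times10^7/D$. This figure is
an estimate, because the theorem concerns the limit $\omega\to0$.

Our results have limits. We have not computed $D$ for the particular ensemble
produced by collective-coordinate optimization, although \eqref{eq:disp} and
\eqref{eq:D} allow it to be measured without solving a wave equation.
Equation~\eqref{eq:law} is a frequency average, not a pointwise statement.
Finally, our transparent media are designed for a given contrast. We do not
know whether one disordered stack can be transparent for a whole interval of
contrasts, or whether the full interval $(0,\omega_c)$ can be reached for
$\chi>1/4$.

\section*{Materials and Methods}

The construction has four steps. We introduce coordinates in which
stealthiness is a linear condition, write transparency as an equation in a
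Banach space, find a periodic solution at which its linearization is onto,
and perturb that solution randomly. The last two paragraphs prove
Theorem~\ref{thm:law}.

\paragraph{Coordinates for stealthy media}
To treat Theorems~\ref{thm:transp} and \ref{thm:dense} together, we let each
lattice site carry a motif. Fix $0<b<1$. A motif is a bounded probability
density $g_j$ on $[-b/2,b/2]$, with distribution function $G_j$. Let $g^0$ be
the uniform density, with distribution function $G^0$, and put
$|g|=\sup_j\|G_j-G^0\|_\infty$. For small $u\in\ell^\infty(\mathbb Z)$ set
\[
\mu(x)=\sum_jg_j(x-j-u_j).
\]
Single slabs correspond to $b=\phi$ and $g_j=g^0$ for all $j$, which we write
as $g=g^0$.

Let $\eta$ be smooth and even, equal to $1$ on $[-K,K]$ and supported in
$(-\pi,\pi)$. Let $A$ be the Schwartz function with $\hat A=\eta/\hat g^0$.
Define
\begin{align}
Y(x)&=\sum_i\big[G^0(x-i)-G_i(x-i-u_i)\big],\nonumber\\
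v_j&=u_j+\Big[A*\Big(Y-\sum_iu_i\,g^0(\cdot-i)\Big)\Big](j).\label{eq:chart}
\end{align}
By Poisson summation, $\hat v=\hat Y/\hat g^0$ on $(-K,K)$. Also $\mu+Y'$ is
$1$-periodic with mean one. Hence \emph{$\mu-1$ has the gap whenever $v$
does}. In that case $h+Y$ is $1$-periodic, and for single slabs one reads off
$h(x_j)=-u_j$, in agreement with \eqref{eq:disp}.

The Jacobian of \eqref{eq:chart} is
\[
\partial v_j/\partial u_i=\delta_{ij}+(A*g_i)(j-i-u_i)-(A*g^0)(j-i).
\]
The map $u\mapsto v$ is thus smooth on $\ell^\infty$, and it and its
derivative are continuous in $g$. At $(g,u)=(g^0,0)$ it vanishes and its
derivative is the identity. It therefore has a local inverse $u=U(g,v)$, which
commutes with shifts. For $g=g^0$ the Neumann series gives
\begin{equation}\label{eq:neumann}
|\partial u_j/\partial v_i-\delta_{ij}|\le\|v\|_\infty\,c_{j-i},
\qquad \textstyle\sum_jc_j<\infty .
\end{equation}
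At a periodic point, the derivative $dU$ is a block convolution whose symbol
is smooth and depends smoothly on that point.

We write $\ell_K$ for the closed subspace of real bounded sequences with the
gap. We call a plane wave $e^{iqj}$ \emph{allowed} if
$\operatorname{dist}(q,2\pi\mathbb Z)>K$. The hypothesis of
Theorem~\ref{thm:transp} reads $K<\pi-2\pi/p$.

\paragraph{Backscattering in a dimerized lattice}
Our periodic reference media have $g=g^0$. Their slabs have thickness $b$ and
dielectric constant $\eps_1+\Delta/b$. Let $k_1$ and $k_2$ be the wavenumbers
in the matrix and in a slab.

Consider a $p$-periodic medium and a Bloch wave with
$\psi(x+p)=\zeta\psi(x)$. Let $I_j$ be the constant value of
$\psi'^2+k_1^2\psi^2$ between slabs $j$ and $j+1$. For a sequence with
$v_{j+p}=\zeta^{-2}v_j$, put $\delta u=dU\,v$ and
\begin{equation}\label{eq:Lambda}
\Lambda_\psi(v)=\sum_{j=1}^p\delta u_j\,(I_j-I_{j-1})
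=-\omega^2\int_{\rm cell}\delta\eps\,\psi^2\,dx .
\end{equation}
Here $\delta\eps$ is the variation of $\eps$ caused by $\delta u$. The second
equality holds because $\psi'^2+k_2^2\psi^2$ is constant within a slab.

The dimerized lattice $u_j=d(-1)^j$ has $v=u\in\ell_K$, since convolution with
$A$ annihilates $2$-periodic functions of mean zero. Let $\psi_\kappa$ be its
first-band Bloch waves, with $\psi_\kappa(x+2)=e^{2i\kappa}\psi_\kappa(x)$.
Write $\Lambda_\kappa$ for the functional \eqref{eq:Lambda} of $\psi_\kappa$.

\begin{lemma}\label{lem:dimer}
For all sufficiently small $d>0$ the following hold.
\begin{enumerate}
\item[(i)] For $0<|\kappa|\le\pi/p$, $\Lambda_\kappa$ vanishes on $e^{iqj}$
unless $q\equiv-2\kappa \pmod\pi$. It is nonzero on an allowed wave of this
type.
\item[(ii)] If $\psi_\kappa$ is normalized to tend to $1$, then
$\omega^{-4}\Lambda_\kappa(e^{i(\pi-2\kappa)j})$ has a nonzero limit as
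$\kappa\to0$.
\item[(iii)] $\Lambda_{\pi/p}$ and $\Lambda_{-\pi/p}$ are linearly independent
on the allowed waves with $q\equiv\pm2\pi/p\pmod\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shift $j\mapsto j+2$ multiplies the summand of \eqref{eq:Lambda} by
$e^{2i(q+2\kappa)}$, which gives the vanishing in (i). For the rest, complex
conjugation lets us take $\kappa>0$.

In the variables $(\psi,\psi'/k_1)$, the transfer matrix from $x=-\frac12$ to
$x=\frac12$ is
\[
\begin{pmatrix}c_+&s_-\\-s_+&c_-\end{pmatrix},\qquad
c_\pm=\tau\cos\Phi\pm\varrho\sin\beta,\quad
s_\pm=\tau\sin\Phi\pm\varrho\cos\beta .
\]
Here $\beta=2k_1d$, $\tau=\sqrt{1+\varrho^2}$, and
\[
\varrho=\frac{k_2^2-k_1^2}{2k_1k_2}\sin k_2b,\qquad
\tau e^{i\Phi}=e^{ik_1(1-b)}
\Big(\cos k_2b+i\,\frac{k_1^2+k_2^2}{2k_1k_2}\sin k_2b\Big).
\]
On the next unit interval $c_+$ and $c_-$ are exchanged. Hence
$c_+c_-=\cos^2\kappa$ and $s_+s_-=\sin^2\kappa$. For small $d$, all four numbers
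are positive on our range of $\kappa$. The first matrix maps
\[
\omega^{-1/2}\big(\sqrt{c_-s_-},\,i\sqrt{c_+s_+}\big)\quad\text{to}\quad
e^{i\kappa}\omega^{-1/2}\big(\sqrt{c_+s_-},\,i\sqrt{c_-s_+}\big),
\]
and the second returns it to $e^{2i\kappa}$ times the original vector. This is
the Bloch wave, and it has a finite nonzero limit as $\omega\to0$. With
$N=-2k_1^2\tau\varrho/\omega$ we obtain
\[
I_{-1}=N\cos(\Phi-\beta),\qquad I_0=Ne^{2i\kappa}\cos(\Phi+\beta),\qquad
I_{j+2}=e^{4i\kappa}I_j .
\]
At $d=0$, the trial function $e^{i\kappa x}$ in the Rayleigh quotient gives
$\omega^2\bar\eps\le\kappa^2$. It follows that $0<k_2b<\pi$ and
$0<k_1\varrho\le\omega^2\Delta/2$, and that $N/\omega^2$ is bounded away from
zero.

Suppose first that $K<2\kappa\le2\pi/p$. Then $e^{-2i\kappa j}$ is allowed. At
$d=0$ we have $dU=1$ and
\[
\Lambda_\kappa(e^{-2i\kappa j})=pN\cos\Phi\,(e^{2i\kappa}-1).
\]
This is bounded away from zero, and it remains so for small $d$.

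Suppose next that $2\kappa\le K$, and take the allowed wave
$v_j=e^{i(\pi-2\kappa)j}$. It has no component at wavenumber $-2\kappa$. Since
$\eta(2\kappa)=1$, the linearization of \eqref{eq:chart} gives
$\sum_{j=0,1}\delta u_je^{2i\kappa x_j}=0$, where $x_0=d$ and $x_1=1-d$. Thus
$\delta u_j$ equals $(-1)^je^{-2i\kappa x_j}$ times a factor that tends to $1$
uniformly as $d\to0$. Up to this factor,
\[
\Lambda_\kappa(v)=2pNe^{i\kappa}\big[\cos\Phi\cos\beta\sin\kappa\sin2\kappa d
-\sin\Phi\sin\beta\cos\kappa\cos2\kappa d\big].
\]
As $d\to0$, the bracket divided by $2d\omega^2$ converges, uniformly down to
$\omega=0$, to
\[
\omega^{-2}\cos\Phi\,(\kappa\sin\kappa-k_1\tau\sin\Phi).
\]
Here we used $\cos\kappa=\tau\cos\Phi$ at $d=0$. This relation also gives
$\tau^2\sin^2\Phi=\sin^2\kappa+\varrho^2$. With
$\kappa^2-k_1^2\ge\omega^2\Delta$ and $\sin\kappa\ge2\kappa/\pi$, we find
\[
(\kappa\sin\kappa)^2-(k_1\tau\sin\Phi)^2
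=(\kappa^2-k_1^2)\sin^2\kappa-k_1^2\varrho^2
\ge\omega^4\Delta\Big(\frac{4\bar\eps}{\pi^2}-\frac\Delta4\Big).
\]
The right side is positive at every contrast, because $\bar\eps>\Delta$. So
$|\Lambda_\kappa(v)|\ge c\,d\,\omega^4$ with $c>0$, which proves (i) and (ii).

For $p\ge6$, (iii) follows from (i), since the two functionals act on
disjoint sets of waves. For $p=4$, both waves $e^{\mp i\pi j/2}$ are allowed.
On them the two functionals form an invertible diagonal matrix at $d=0$, and
this matrix remains invertible for small $d$.
\end{proof}

\paragraph{The transparency equation}
Let $v^0\in\ell_K$ be small and $p$-periodic, and suppose that the first band
gap of the medium $U(g^0,v^0)$ is open. Let $\omega_T$ be its lower edge. Choose
$a_0$ strictly between slabs $0$ and $1$, away from the zeros of the Bloch
wave at $\omega_T$, and put $a_n=a_0+np$. Let $T(E)$, with $E=\omega^2$, be the
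transfer matrix from $a_0$ to $a_1$.

By Floquet theory \cite{eastham}, $\tr T$ decreases from $2$ to $-2$ on
$[0,\omega_T^2]$, and both its derivative and $T_{12}$ are nonzero on this closed
interval. The equation $\tr T(E)=\zeta+1/\zeta$ therefore defines a bounded
holomorphic function $E(\zeta)$ on a thin annulus $1/r<|\zeta|<r$. The function
\[
M^0(\zeta)=(\zeta-T_{11})/T_{12}
\]
is bounded and holomorphic there too. It is the logarithmic derivative of the
Bloch wave at $a_0$.

Let $\mathcal B$ be the Banach space of uniformly bounded sequences
$(f_n)_{n\in\mathbb Z}$ of holomorphic functions on the annulus with real
Laurent coefficients. For a nearby medium $U(g,v)$, let $T_n$ be the transfer
matrix from $a_n$ to $a_{n+1}$ at $E(\zeta)$. We seek $M\in\mathcal B$, close to
$M^0$, with
\begin{equation}\label{eq:inv}
M_{n+1}=T_n\cdot M_n\qquad\text{for all }n\text{ and }\zeta .
\end{equation}

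Such a solution implies transparency. Let $\zeta=e^{i\theta}$ with
$0<\theta<\pi$. Then $\im M^0=\sin\theta/T_{12}$. Since the Laurent coefficients
are real, $|\im(M_n-M^0)|\le C\|M-M^0\|\sin\theta$. Hence $|\im M_n|$ lies
between two constant multiples of $\sin\theta$. The transfer matrix from $a_n$
to $a_m$ is real and maps $(1,M_n)$ to $c\,(1,M_m)$ for some scalar $c$.
Conservation of the Wronskian gives $|c|^2\im M_m=\im M_n$. Taking real and
imaginary parts shows that the norm of this matrix is at most $C/\sin\theta$.
As $\theta$ runs over $(0,\pi)$, $\omega$ runs over $(0,\omega_T)$.

Equation~\eqref{eq:inv} is degenerate at $\zeta=1$, where $\omega=0$, so we
factor out the degeneracy. Put $z=(\zeta-1)/p$ and $s^2=-\bar\eps E(\zeta)$.
Near $\zeta=1$ choose the root $s=z+O(z^2)$. Comparing Taylor coefficients of
the periodic solution of \eqref{eq:ric} shows that $M^0$ has the form
\eqref{eq:approx} up to $O(s^4)$, for some constant $c$. With a superscript
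$0$ for the reference medium, define
\[
P_n=M^0+s^2\,[H-H^0](a_n)-2z^3\,[H_2-H_2^0](a_n).
\]
For $v\in\ell_K$, \eqref{eq:resid} gives $P_{n+1}-T_n\cdot P_n=O(z^4)$. Hence
\[
F(g,v,w)_n=z^{-4}\,(M_{n+1}-T_n\cdot M_n),\qquad M=P+z^4w,
\]
defines a map into $\mathcal B$ for $(v,w)\in\ell_K\times\mathcal B$ near
$(v^0,0)$ and small $|g|$. The denominators in $T_n\cdot M_n$ are close to
$\zeta$ and do not vanish.

The map $F$ is smooth in $(v,w)$, and $F$ and its derivative are continuous
in $g$. For the terms $H_m(a_n)$ this follows from the properties of $J_m$,
since the points $a_n$ stay away from the motifs. For $T_n$, a displacement
changes only the lengths of free propagation. Across a motif, the wave
equation in the variables $(\psi,\psi'+E\Delta G_j\psi)$ has coefficients that
are polynomials in $G_j$.

We have $F(g^0,v^0,0)=0$. With $(\mathsf Sw)_n=w_{n+1}$, the derivative at this
point is
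\[
dF(v,w)=(\mathsf S-\zeta^{-2})w+Bv .
\]
Here $B$ is a block convolution with a rapidly decreasing kernel. It extends
to all of $\ell^\infty$ if we discard the cubic Taylor polynomial at $\zeta=1$
before dividing by $z^4$.

Let $|\zeta|=1$, let $v$ be an allowed wave with $v_{j+p}=\zeta^{-2}v_j$, and
write $B_\zeta(v)=(Bv)_0(\zeta)$. The two terms containing the variation of $P$
cancel. The variation of the Riccati equation is
$(\psi^2\delta M)'=-\omega^2\delta\eps\,\psi^2$. Therefore
\begin{equation}\label{eq:onshell}
B_\zeta(v)=-z^{-4}\,\Lambda_\psi(v)/\psi(a_1)^2\qquad(\zeta\ne1).
\end{equation}
In particular, $\Lambda_\psi=O(\omega^4)$ on allowed waves.

\paragraph{Choice of the reference medium}

\begin{lemma}\label{lem:ref}
There is an arbitrarily small $p$-periodic $v^0\in\ell_K$ whose first gap is
open, with $\sqrt{\bar\eps}\,\omega_T>2\sin(\pi/2p)$, and which has the following
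property. For every $|\zeta|=1$, the functionals $B_\zeta$ and $B_{-\zeta}$ are
linearly independent on the allowed waves with $v_{j+p}=\zeta^{-2}v_j$.
\end{lemma}

\begin{proof}
Fix a small $d$ as in Lemma~\ref{lem:dimer}. By part (i) there is a real
$p$-periodic $v^1\in\ell_K$ with $\Lambda_{\pi/p}(v^1)\ne0$. Take
$v^0_j=d(-1)^j+\alpha v^1_j$ with small $\alpha\ne0$.

At $\alpha=0$ and $\kappa=\pi/p$ we have $T=-1$. In the basis $\psi_{\pm\pi/p}$,
the matrix $\partial_\omega T$ is diagonal and nonzero. The matrix
$\partial_\alpha T$ has an off-diagonal entry that is a nonzero multiple of
$\Lambda_{\pi/p}(v^1)$. This solution of $T=-1$ is therefore isolated in the
$(\omega,\alpha)$ plane, and the gap is open for small $\alpha\ne0$.

As $d,\alpha\to0$, $\omega_T$ tends to the frequency at which the undimerized
lattice has $\kappa=\pi/p$. Hadamard factorization of the lattice discriminant
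gives, in the first band,
\[
2-2\cos\kappa=\bar\eps E\prod_n(1-E/E_n)<\bar\eps E,
\]
where $E_n>E$ are the nonzero periodic eigenvalues. This proves the bound on
$\omega_T$.

Suppose that independence fails along a sequence $\alpha\to0$. After complex
conjugation if necessary, write the pair $\pm\zeta$ as $e^{ip\kappa}$ and
$e^{ip\kappa'}$, with $0\le\kappa\le\pi/2p$ and $\kappa'=\kappa-\pi/p$. Pass to a
subsequence along which $\kappa$ and the two normalized Bloch waves converge.
By \eqref{eq:onshell} it suffices to consider the functionals $\Lambda$, the
first one divided by $\omega^4$.

If $\lim\kappa>0$, the limits are nonzero multiples of $\Lambda_\kappa$ and
$\Lambda_{\kappa'}$ for the dimer. They act on disjoint sets of waves, because
$2\kappa-2\kappa'=2\pi/p\notin\pi\mathbb Z$. By (i), each is nonzero on an
allowed wave.

If $\lim\kappa=0$, consider the waves $e^{i(q-2\kappa)j}$ with
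$q\in(2\pi/p)\mathbb Z$ allowed. On each of them the first functional is smooth
in $(\omega,\alpha)$ near $(0,0)$. It is $O(\omega^4)$ for every $\alpha\neq0$, so
its quotient by $\omega^4$ is also smooth. By (i) and (ii), the limit of the
quotient is nonzero for $q=\pi$ and zero for the other allowed $q$. The second
Bloch wave tends to a nonzero combination
$\gamma_+\psi_{\pi/p}+\gamma_-\psi_{-\pi/p}$. The cross term in $I_j$ is
$2$-periodic and does not contribute when $q\equiv\pm2\pi/p\pmod\pi$. On those
waves the second limit is thus
$\gamma_+^2\Lambda_{\pi/p}+\gamma_-^2\Lambda_{-\pi/p}$, which by (iii) is nonzero
on an allowed wave.

In both cases a $2\times2$ minor has a nonzero limit. Since being allowed is an
open condition, this is a contradiction.
\end{proof}

\paragraph{Proof of Theorems \ref{thm:transp} and \ref{thm:dense}}
We first construct a right inverse of $dF$. For $f\in\mathcal B$ with Laurent
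coefficients $f^{(m)}\in\ell^\infty$, we have $\|f^{(m)}\|\le r^{-|m|}\|f\|$.
Define
\[
\mathsf R_0f=\sum_m\mathsf S^{-m}f^{(2m)},\qquad
\mathsf R_1f=\sum_m\mathsf S^{-m}f^{(2m+1)},\qquad
\mathsf R=(\mathsf R_0,\mathsf R_1).
\]
The operator $\zeta^{2m}-\mathsf S^{-m}$ is divisible by $\mathsf S-\zeta^{-2}$,
and the quotient has norm at most $C|m|\max(|\zeta|,|\zeta|^{-1})^{2|m|}$.
Summing over $m$ gives
\[
f=\mathsf R_0f+\zeta\,\mathsf R_1f+(\mathsf S-\zeta^{-2})\,\mathsf Qf ,
\]
with $\mathsf Qf$ holomorphic on the annulus. Near the boundary circles,
$\mathsf S-\zeta^{-2}$ has a uniformly bounded inverse on $\ell^\infty$. By the
maximum principle, $\mathsf Q$ is bounded on $\mathcal B$. The open gap is
essential here, because it lets the annulus enclose the entire band.

The operator $\mathsf RB$ is a block convolution with a smooth symbol. On a
wave with $v_{j+p}=\zeta^{-2}v_j$,
\[
(\mathsf R_0Bv)_0\pm\zeta\,(\mathsf R_1Bv)_0=B_{\pm\zeta}(v).
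\]
By Lemma~\ref{lem:ref}, near each value of $\zeta^{-2}$ the symbol is invertible
on the span of two allowed waves. Patching these local inverses with a smooth
partition of unity and taking the real part, we get a block convolution
$\Gamma_0:(\ell^\infty)^2\to\ell_K$ with $\mathsf RB\Gamma_0=1$. Then
\[
\Gamma f=\big(\Gamma_0\mathsf Rf,\ \mathsf Q(f-B\Gamma_0\mathsf Rf)\big)
\]
is bounded and satisfies $dF\,\Gamma=1$.

For small $y\in\ker dF$ and small $|g|$, the map
\[
f\mapsto f-F\big(g,(v^0,0)+y+\Gamma f\big)
\]
is a contraction of a small ball in $\mathcal B$. Its fixed point gives $F=0$
with $v\in\ell_K$. The resulting medium is stealthy, and by \eqref{eq:inv} it
is transparent on $(0,\omega_T)$. The fixed point is a uniform limit of
measurable iterates, and by uniqueness it commutes with shifts by $p$ sites.
For $g=g^0$ it is $O(\|y\|^2)$.

For Theorem~\ref{thm:transp} take $b=\phi$ and $g=g^0$. Let $\sigma_i$ be
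independent and uniform on $[-1,1]$. Let $\vartheta$ be a real sequence whose
Fourier transform is smooth and vanishes exactly on $[-K,K]$ modulo $2\pi$. Put
\[
y=t\,(1-\Gamma\,dF)(\vartheta*\sigma,\,0).
\]
Its first component is $t(1-\Gamma_0\mathsf RB)(\vartheta*\sigma)$. The average
number of allowed waves per value of $\zeta^{-2}$ is $p(1-2\chi)>2$. For some
value there are thus at least three, and a nonzero combination of them lies in
the kernel of $\mathsf RB$. So the first component of $y$ is a nonzero linear
function of $\sigma$. Since $dU$ is invertible,
$u=U(g^0,v^0)+tu^1+O(t^2)$ uniformly, with $u^1$ a nonzero linear function of
$\sigma$. For small $t>0$ the sequence $u$ is therefore nondeterministic. A
uniform translation in $[0,p)$ completes the proof.

For Theorem~\ref{thm:dense} take $p=4$, $K=0.48\pi$, $y=0$ and $b$ close to $1$.
Sample $n$ consecutive points of $\mathcal Y$ from its Palm distribution. Map
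them affinely so that slabs of thickness $\phi/n$ centered at them just span
$[-b/2,b/2]$. Let the motif equal $1/\phi$ on these slabs and $0$ elsewhere. By
the ergodic theorem, as $n\to\infty$ the scale factor is $(b+o(1))/n$ and the
distribution function of the motif tends uniformly to $G^0$, both in
probability. Thus, with probability tending to one, the slabs do not overlap
and the motif is as close to $g^0$ as the contraction argument requires.

Condition on this event and draw the $g_j$ independently. Apply the
construction, dilate by $n$, and translate uniformly over $[0,4n)$. The result
is an ergodic stealthy stack of slabs of thickness $\phi$, with $\chi=0.24/n$.
The dilation divides both $\omega_T$ and $\omega_c$ by $n$, so
$\omega_T>\omega_c$. The construction moves each block of $n$ slabs rigidly.
Now let $n\to\infty$ and then $b\to1$. A fixed window lies inside one block with
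probability tending to one, and there it sees $\mathcal Y$ compressed by a
factor tending to one. This gives convergence in distribution. \qed

\paragraph{Proof of the low-frequency law}
We regard $\lambda$ as a function of $k=\omega\sqrt{\bar\eps}$. For complex $k$
it is even, subharmonic and at most $C|k|$, and it is positive and harmonic off
the real axis \cite{craig,kotani,minami}. A segment is not thin at its
endpoint, so the boundary values from above equal $\lambda(k)$ for almost every
real $k$. The Poisson representation gives, for $s>0$ and a constant $c_0$,
\begin{equation}\label{eq:poisson}
\frac{\lambda(is)}{s}=c_0+\frac2\pi\int_0^\infty\frac{\lambda(k)\,dk}{k^2+s^2}.
\end{equation}
We expand the left side at small $s$, where no resonances occur.

We have $\lambda(is)=\av M$, where $M$ is the bounded positive stationary
solution of \eqref{eq:ric}. It attracts every positive solution started at
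$x\to-\infty$. By \eqref{eq:resid}, taking $c=\mp C$ in \eqref{eq:approx} with
$C$ large gives a supersolution and a subsolution. Hence $M=s+s^2X$ with
$X=H+O(s)$ uniformly. Averaging \eqref{eq:ric} gives $\av{M^2}=s^2$, so
\begin{equation}\label{eq:var}
\lambda(is)/s=\sqrt{1-s^2\Var X}.
\end{equation}

Let $\mathcal K=(\partial_x+2s)^{-1}$, which has norm $1/2s$ on bounded
functions. Equation~\eqref{eq:ric} becomes
\[
X=X_1-s^2\mathcal K(X^2),\qquad X_1=\mathcal KH'=H-2sH_2+O(s^2).
\]
The expansion of $X_1$ follows by iterating
$\mathcal KH_m=H_{m+1}-2s\mathcal KH_{m+1}$. Let $\nu$ be the spectral measure of
$H^2-\av{H^2}$, and put
\[
Z=\mathcal K\big(H^2-\av{H^2}\big),\qquad
V(s)=\av{Z^2}=\int\frac{\nu(dq)}{q^2+4s^2}.
\]
Then $sZ$ is uniformly bounded, and $s^2V\to\nu(\{0\})/4=0$ by ergodicity. From
$X^2=H^2+O(s)$ we get
\begin{equation}\label{eq:KX}
\mathcal K(X^2)=\av{H^2}/2s+Z+O(1).
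\end{equation}
Inserting this in the equation for $X$ and squaring gives
\begin{equation}\label{eq:X2}
X^2=H^2-4sHH_2-s\av{H^2}H+O\big(s^2(1+|Z|)\big).
\end{equation}

Since $\av{X_1}=0$,
\[
\Var X=\av{X_1^2}-2s^2\av{(\mathcal K^*X_1)\,X^2}+s^4\Var\mathcal K(X^2).
\]
The fields $X_1$ and $\mathcal K^*X_1$ arise from $H$ through the Fourier
multipliers $iq/(iq+2s)$ and $iq/(q^2+4s^2)$. Because $H$ has the gap,
\[
\av{X_1^2}=\av{H^2}-4s^2\av{H_2^2}+O(s^4),\qquad
\mathcal K^*X_1=-H_2+O(s^2)\ \text{ in mean square}.
\]
The terms of order $s$ in \eqref{eq:X2} drop out of $\av{H_2X^2}$, because
$HH_2^2$ and $HH_2$ are derivatives of bounded stationary functions. By
\eqref{eq:KX}, $\Var\mathcal K(X^2)=V+O(1+\sqrt V)$. Altogether,
\[
\Var X=\av{H^2}-2s^2\big(2\av{H_2^2}-\av{H^2H_2}\big)+s^4V
+O\big(s^4(1+\sqrt V)\big).
\]
With $C_4=2\av{H_2^2}-\av{H^2H_2}-\frac18\av{H^2}^2$, equation~\eqref{eq:var}
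yields
\begin{equation}\label{eq:exp}
\frac{\lambda(is)}s=1-\tfrac12\av{H^2}s^2+C_4s^4-\tfrac12s^6V
+O\big(s^6(1+\sqrt V)\big).
\end{equation}

The last two terms are $o(s^4)$. Compare \eqref{eq:exp} with
\eqref{eq:poisson}, applying monotone convergence successively at orders $1$,
$s^2$ and $s^4$. The integrals of $\lambda/k^2$, $\lambda/k^4$ and $\lambda/k^6$
are all finite, and
\[
\int_0^\infty\frac{\lambda(k)}{k^6}\,dk=\frac\pi2\,C_4 .
\]
This proves (a). Subtracting these three orders leaves
\begin{equation}\label{eq:key}
\int_0^\infty\frac{\lambda(k)}{k^6}\,\frac{dk}{k^2+s^2}
=\frac\pi4\,V(s)+O\big(1+\sqrt{V(s)}\big).
\end{equation}

It remains to express $V$ through the displacements. We have
$h^2=h^2\mu-(h^3/3)'$, and the mean of $h^2$ over slab $j$ is
$u_j^2+(1-\phi)^2/12$. Since $(0,L)$ contains $L+O(1)$ slabs,
\[
\int_0^Lh^2\,dx=\sum_{0<x_j<L}u_j^2+\frac{(1-\phi)^2}{12}L+O(1).
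\]
Consequently,
\[
\Sigma_H(L):=\Var\int_0^LH^2\,dx=\int\frac{4\sin^2(qL/2)}{q^2}\,\nu(dq)
=\Big(\frac\Delta{\bar\eps}\Big)^4\Big(\sqrt{\Sigma(L)}+O(1)\Big)^2 .
\]
Direct integration gives $V(s)=s\int_0^\infty e^{-2sL}\Sigma_H(L)\,dL$.

If $\Sigma$ is bounded, then so is $V$. Conversely, if $V$ is bounded, then
$\int q^{-2}\nu(dq)<\infty$ and $\Sigma_H$ is bounded. Letting $s\to0$ in
\eqref{eq:key} now proves (c).

If $\Sigma(L)/L\to D$, then $sV(s)\to(\Delta/\bar\eps)^4D/4$. We use Karamata's
Tauberian theorem for Stieltjes transforms \cite[Section 1.7]{bgt}: if $m$ is a
positive measure on $[0,\infty)$ and $s\int m(dk)/(k^2+s^2)\to\pi a/2$ as
$s\to0$, with $0\le a<\infty$, then $m([0,k])/k\to a$ as $k\to0$. By
\eqref{eq:key} it applies to $m(dk)=\lambda k^{-6}dk$ with
$a=(\Delta/\bar\eps)^4D/8$. Substituting $k=\omega\sqrt{\bar\eps}$ gives
\eqref{eq:law}.

\paragraph{Stealthy media with $D>0$}
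Take $b=\phi$, $v=t\,\vartheta*\sigma$ and $u=U(g^0,v)$, with $\vartheta$ and
$\sigma$ as above, and translate uniformly in $[0,1)$. This medium is stealthy.
By \eqref{eq:neumann}, the remainder $r_j=u_j^2-v_j^2$ satisfies
$|\partial r_j/\partial\sigma_i|\le t^3c'_{j-i}$ for a summable sequence $c'$.

For functions $f_1,f_2$ of the independent variables $\sigma_i$, the martingale
decomposition gives
\[
|\operatorname{Cov}(f_1,f_2)|\le
C\sum_i\|\partial_if_1\|_\infty\|\partial_if_2\|_\infty .
\]
The sequences $u_j^2$, $v_j^2$ and $r_j$ therefore have summable covariances. In
particular, $D$ exists and is finite, and the variance per site of
$\sum_j r_j$ is $O(t^6)$.

In the quadratic form $\sum_jv_j^2$, the terms $\sigma_i^2$ are uncorrelated with
the terms $\sigma_i\sigma_l$, $i\ne l$. Its variance per site is thus at least
$t^4\Var(\sigma_0^2)\,(\sum_j\vartheta_j^2)^2$. It follows that
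\[
\sqrt D\ge t^2\sqrt{\Var(\sigma_0^2)}\,\sum_j\vartheta_j^2-O(t^3)>0
\]
for small $t>0$. In particular $u$ is nondeterministic, so the medium is
Bernoulli. This completes the proof of Theorem~\ref{thm:law}. \qed

\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{furstenberg} H. Furstenberg, Trans. Amer. Math. Soc. \textbf{108},
377 (1963).
\bibitem{ik} F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. \textbf{82},
4062 (1999).
\bibitem{batten} R. D. Batten, F. H. Stillinger and S. Torquato, J. Appl.
Phys. \textbf{104}, 033504 (2008).
\bibitem{kim} J. Kim and S. Torquato, Optica \textbf{10}, 965 (2023).
\bibitem{kst} M. A. Klatt, P. J. Steinhardt and S. Torquato, Transparency
versus Anderson localization in one-dimensional disordered stealthy
hyperuniform layered media, arXiv:2507.22377.
\bibitem{vanoni} C. Vanoni, J. Karcher, M. C. Rechtsman, B. L. Altshuler,
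P. J. Steinhardt and S. Torquato, Effective delocalization in the
one-dimensional Anderson model with stealthy disorder, arXiv:2509.13502.
\bibitem{tessieri} L. Tessieri, J. Phys. A \textbf{35}, 9585 (2002).
\bibitem{yuan} S. Yuan, C. Vanoni and S. Torquato, Quantum transmission in 1D
disordered stealthy hyperuniform Kronig--Penney-like models,
arXiv:2610.02501.
\bibitem{kotani} S. Kotani, in \emph{Stochastic Analysis (Katata/Kyoto,
1982)}, North-Holland (1984), p.~225.
\bibitem{minami} N. Minami, Commun. Math. Phys. \textbf{103}, 387 (1986).
\bibitem{rodriguez} A. Rodr\'iguez and J. M. Cerver\'o, Continuum of extended
states in the spectrum of a one-dimensional random potential,
arXiv:cond-mat/0510729.
\bibitem{yu} S. Yu, X. Piao, J. Hong and N. Park, Nat. Commun. \textbf{6},
8269 (2015).
\bibitem{king} C. G. King, S. A. R. Horsley and T. G. Philbin, Perfect
transmission through disordered media, arXiv:1612.02451.
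\bibitem{bjorklund} M. Bj\"orklund, Stealthy point processes and lattice
induction, arXiv:2607.25616.
\bibitem{kargaev} P. P. Kargaev, Math. USSR Sbornik \textbf{45}, 397 (1983).
\bibitem{kl} M. N. Kolountzakis and N. Lev, Int. Math. Res. Not.
\textbf{2016}, 4588 (2016).
\bibitem{ks} R. Killip and B. Simon, Ann. of Math. \textbf{158}, 253 (2003).
\bibitem{eastham} M. S. P. Eastham, \emph{The Spectral Theory of Periodic
Differential Equations}, Scottish Academic Press (1973).
\bibitem{craig} W. Craig and B. Simon, Duke Math. J. \textbf{50}, 551 (1983).
\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular
Variation}, Cambridge University Press (1987).
\end{thebibliography}

\end{document}
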